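\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\diam}{diam}

\title{A short proof of the finite summability\\
of the $\gamma$-element of a hyperbolic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Cabrera and Puschnigg that the reduced
$\gamma$-element $\gamma_r\in KK(C^*_r\Gamma,\C)$ of a $\delta$-hyperbolic group
$(\Gamma,S)$ is represented by a finitely summable Fredholm module, and we lower
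their summability bound to $p>6\delta\log_2(1+|S|)$.
\end{abstract}

\section{Introduction}

A group $\Gamma$ with a finite symmetric generating set $S$ is $\delta$-hyperbolic
if every side of a geodesic triangle in its Cayley graph stays within $\delta$ of
the two other sides. The work of Kasparov and Skandalis on the Novikov conjecture
\cite{KS} and that of Lafforgue on the Baum--Connes conjecture \cite{La} for these
groups both revolve around Kasparov's element $\gamma\in KK^\Gamma(\C,\C)$. This
element has a canonical lift
\begin{equation}
\gamma_r\in KK(C^*_r\Gamma,\C)
\end{equation}
to the $K$-homology of the reduced group $C^*$-algebra.

Such a class is given by a Fredholm module $(\cH,\pi,F)$. The module is called
$p$-summable over $\C\Gamma$ if $F^2-1$, $F-F^*$ and all the commutators
$[F,\pi(g)]$, $g\in\Gamma$, belong to the Schatten ideal $\ell^p(\cH)$. This is
the condition under which Connes' formula for the Chern character applies
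\cite{Co}. It is restrictive, as Puschnigg's results on higher rank lattices show
\cite{Pu}. Emerson and Nica \cite{EN} obtained finitely summable
$\gamma$-elements for a class of hyperbolic groups of Euler characteristic zero,
using visual metrics on the boundary, and asked about the general case. Cabrera
and Puschnigg \cite[Theorem 5.4]{CP} answered the question: $\gamma_r$ always has
a representative which is $p$-summable for
\begin{equation}\label{CPbound}
p>20\delta\cdot\log(1+|S|)\cdot(1+|S|)^{2\delta}.
\end{equation}
They construct two finitely summable modules, one after Lafforgue and one after
Kasparov and Skandalis, the second of which yields \eqref{CPbound}. Both draw
their exponential estimates from Mineyev's averaging procedure \cite{Mi}, and both
are identified with $\gamma_r$ by a homotopy to the module they are modelled on.

Here we prove their theorem with a single module, and with the smaller bound
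\begin{equation}\label{bound}
p>6\delta\cdot\log_2(1+|S|).
\end{equation}

The form of the module is due to Kasparov and Skandalis. Its basis vectors are
the simplices $T$ of a Rips complex, and the operator acts on $T$ by Clifford
multiplication with a unit vector $\zeta^x_T$. This vector is carried by those
vertices which can be adjoined to $T$ and which are nearly closest to a base point
$x$. As in \cite[Section 4]{CP}, where the suggestion is credited to Skandalis, we
give each such vertex a weight which is determined locally and depends
exponentially little on $x$. Our weight is a truncated visual distance. The
required decay is then the triangle inequality, and Mineyev's construction is no
longer needed.

To identify the class we compute its product with $\gamma$ in two ways. This is
the pattern of the usual proof that $\gamma$ is unique, and of Nishikawa's
uniqueness theorem for cycles with property $(\gamma)$ \cite{Ni}. The point which
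makes it work here is that the square of $\zeta^x_T$ is a point of the Rips
complex which the operator does not move. Apart from the general formalism of
$KK$-theory we quote two results: the existence of $\gamma$ \cite{KS}, and the
universality of large Rips complexes \cite{MS}. No result of \cite{CP} and no
detail of the constructions in \cite{KS} is used. We do not revisit the module of
Lafforgue type.

\tableofcontents

\section{Hyperbolic groups and their Rips complexes}

\subsection{Hyperbolic groups}

Let $(\Gamma,S)$ be $\delta$-hyperbolic, where $\delta$ is a positive integer as
in \cite{CP}. We write $d$ for the word metric, $o$ for the neutral element and
$B(y,s)\subset\Gamma$ for the closed ball of radius $s$ about $y$. The
{\bf Gromov product}
\[
(a|b)_y=\tfrac12\bigl(d(a,y)+d(b,y)-d(a,b)\bigr)
\]
satisfies $(a|b)_y\le d(y,[a,b])\le(a|b)_y+2\delta$ for every geodesic $[a,b]$.
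(For the upper bound, take a point of $[a,b]$ within $\delta$ of both $[y,a]$ and
$[y,b]$.) Applied to the three sides of a triangle, this gives
\begin{equation}\label{hyp}
(a|c)_y\ge\min\{(a|b)_y,(b|c)_y\}-\kappa,\qquad\text{where }\kappa=3\delta .
\end{equation}

\begin{lemma}\label{convex}
Let $u$ be a vertex on a geodesic from $y$ to $y'$, at distance at least
$2\kappa$ from both ends. Then every ball containing $y$ and $y'$ contains $u$.
\end{lemma}

\begin{proof}
Let $z$ be the centre of the ball. As $(y|y')_u=0$, we may assume by \eqref{hyp}
that $(y|z)_u\le\kappa$. Then $d(u,z)\le d(y,z)-d(u,y)+2\kappa\le d(y,z)$.
\end{proof}

\subsection{Visual distances}

We recall the chain construction of Frink and Gromov; see \cite[Chapter 7]{GH}.
For $a,b,y\in\Gamma$ put
\begin{equation}
q_y(a,b)=2^{-(a|b)_y/(2\kappa)},\qquad
\rho_y(a,b)=\inf\sum_{i=1}^n q_y(a_{i-1},a_i),
\end{equation}
the infimum being over all chains $a=a_0,\dots,a_n=b$ in $\Gamma$ with $n\ge1$.
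The {\bf visual distance} $\rho_y$ is symmetric and satisfies the triangle
inequality, although it does not vanish on the diagonal. For a finite nonempty
set $V$ we put $\rho_y(a,V)=\min_{v\in V}\rho_y(a,v)$.

\begin{lemma}\label{chain}
One has $\frac12q_y\le\rho_y\le q_y$.
\end{lemma}

\begin{proof}
The upper bound is clear. We show by induction on $n$ that a chain with sum
$\Sigma$ has $q_y(a_0,a_n)\le2\Sigma$. Choose $k$ such that the steps before the
$k$-th, and also those after it, have sum at most $\Sigma/2$. Using \eqref{hyp} at
most twice gives
\[
q_y(a_0,a_n)\le2\max\{q_y(a_0,a_{k-1}),\,q_y(a_{k-1},a_k),\,q_y(a_k,a_n)\},
\]
where the first term is omitted if $k=1$ and the last if $k=n$. The middle term is
at most $\Sigma$, and by induction so are the other two.
\end{proof}

\subsection{Rips complexes}

The {\bf Rips complex} $P_s$ is the space of probability measures on $\Gamma$
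whose support has diameter at most $s$, with the $\ell^1$-metric. The action of
$\Gamma$ on $P_s$ is isometric, proper and cocompact. We identify points of
$\Gamma$ with Dirac measures. For large $r$ the complex $P_r$ is a universal
proper $\Gamma$-space \cite[Theorem 1]{MS}, so that every second countable,
locally compact, proper $\Gamma$-space has an equivariant continuous map to it.
We fix such an $r$ and put
\begin{equation}
R=r+28\kappa,\qquad N=|B(o,R)| .
\end{equation}
Let $\Delta$ be the set of subsets of $\Gamma$ of diameter at most $R$,
{\em including the empty set}. For $T\in\Delta$ let
\begin{equation}
U_T=\bigcap_{z\in T}B(z,R)=\{y\in\Gamma:\ T\cup\{y\}\in\Delta\},
\qquad \ell(T)=d(o,T),
\end{equation}
with $U_\emptyset=\Gamma$ and $\ell(\emptyset)=0$. The set $U_T$ is never empty.
If $\ell(T)=n$, then $T$ lies in an $R$-ball centred in $B(o,n)$, and therefore
\begin{equation}\label{count}
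|\{T\in\Delta:\ \ell(T)=n\}|\le2^N(1+|S|)^n .
\end{equation}

\section{The bimodule}

\subsection{The vector field}

A vertex $y\in U_T$ will receive positive weight if, seen from $y$, the base point
lies in a direction in which $U_T$ does not extend.

\begin{definition}
For $x\in\Gamma$ and $T\in\Delta$ let $\xi^x_T:\Gamma\to[0,1]$ vanish outside
$U_T$ and be given on $U_T$ by
\begin{equation}\label{xi}
\xi^x_T(y)=\max\Bigl\{0,\ \rho_y\bigl(x,\,U_T\cap B(y,8\kappa)\bigr)-\tfrac1{10}\Bigr\}.
\end{equation}
For $\mu\in P_r$ put $\xi^\mu_T=\sum_x\mu(x)\,\xi^x_T$.
\end{definition}

\begin{lemma}\label{weights}
Let $x,x',y,y'\in\Gamma$ and $T\in\Delta$.
\begin{itemize}
\item[a)] If $y$ is a point of $U_T$ nearest to $x$, then $\xi^x_T(y)\ge1/40$.
\item[b)] If $\xi^x_T(y)>0$ and $\xi^{x'}_T(y')>0$, then
$d(y,y')\le20\kappa+d(x,x')$.
\item[c)] $|\xi^x_T(y)-\xi^{x'}_T(y)|\le q_y(x,x')$.
\end{itemize}
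\end{lemma}

\begin{proof}
a) For $u\in U_T\cap B(y,8\kappa)$ we have $d(x,u)\ge d(x,y)$, hence
$(x|u)_y\le4\kappa$. Lemma \ref{chain} gives $\rho_y(x,u)\ge1/8$.

b) We claim that $(x|y')_y\le10\kappa$. Otherwise $d(y,y')>10\kappa$. Let $u$ be
the vertex at distance $8\kappa$ from $y$ on a geodesic from $y$ to $y'$. It lies
in $U_T$ by Lemma \ref{convex}. Since $(y'|u)_y=8\kappa$, we get
$(x|u)_y\ge7\kappa$ from \eqref{hyp}. Thus $\rho_y(x,u)\le2^{-7/2}<1/10$, contrary
to $\xi^x_T(y)>0$. In the same way $(x'|y)_{y'}\le10\kappa$, and so
\[
d(y,y')=(x|y')_y+(x|y)_{y'}\le(x|y')_y+(x'|y)_{y'}+d(x,x')\le20\kappa+d(x,x').
\]

c) This follows from the triangle inequality for $\rho_y$ and from
$\rho_y\le q_y$.
\end{proof}

By a) the function $\xi^\mu_T$ is nonzero, and by b)
\begin{equation}\label{diam}
\diam\Supp\xi^\mu_T\le20\kappa+r=R-8\kappa .
\end{equation}
We can therefore form the real unit vectors
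\begin{equation}
\zeta^\mu_T=\xi^\mu_T/\|\xi^\mu_T\|_2\in\ell^2(\Gamma),
\qquad \mu\in P_r,\ T\in\Delta .
\end{equation}
Their supports have at most $N$ points, $T\cup\Supp\zeta^\mu_T$ belongs to
$\Delta$, and $g\zeta^\mu_T=\zeta^{g\mu}_{gT}$ for $g\in\Gamma$.

\begin{prop}\label{field}
Let $\mu,\nu\in P_r$ and $T\in\Delta$.
\begin{itemize}
\item[a)] If $y\in\Supp\zeta^\mu_T$, then the symmetric difference
$T'=T\triangle\{y\}$ belongs to $\Delta$ and $\zeta^\mu_{T'}=\zeta^\mu_T$.
\item[b)] There are a constant $C$ independent of $\mu,\nu,T$ and a constant
$C_\mu$ independent of $T$ such that
\begin{equation}\label{decay}
\|\zeta^\mu_T-\zeta^\nu_T\|_2\le C\,\|\mu-\nu\|_1,\qquad
\|\zeta^\mu_T-\zeta^o_T\|_2\le C_\mu\,2^{-\ell(T)/(2\kappa)} .
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
a) We have $T'\in\Delta$ because $y\in U_T$. The sets $U_T$ and $U_{T'}$ agree
inside $B(y,R)$, and $\xi^\mu_T(v)$ depends on $T$ only through
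$U_T\cap B(v,8\kappa)$. So $\xi^\mu_T$ and $\xi^\mu_{T'}$ agree on
$B(y,R-8\kappa)$. In particular both are positive at $y$, and by \eqref{diam} both
vanish outside this ball.

b) Lemma \ref{weights} a) gives $\|\xi^\mu_T\|_1\ge1/40$, hence
$\|\xi^\mu_T\|_2\ge1/(40\sqrt N)$. Consequently
\[
\|\zeta^\mu_T-\zeta^\nu_T\|_2
\le\frac{2\,\|\xi^\mu_T-\xi^\nu_T\|_2}{\|\xi^\mu_T\|_2}
\le120N\,\|\xi^\mu_T-\xi^\nu_T\|_\infty .
\]
The first estimate follows since $0\le\xi^x_T\le1$. The second follows from Lemma
\ref{weights} c), since
$(x|o)_y\ge d(o,y)-d(o,x)\ge\ell(T)-R-d(o,x)$ for $y\in U_T$.
\end{proof}

\subsection{The Fredholm module}

For each finite set $T=\{x_0,\dots,x_n\}\subset\Gamma$ choose an ordering and put
$e_T=e_{x_0}\wedge\dots\wedge e_{x_n}\in\Lambda^*(\ell^2(\Gamma))$. We give $e_T$
the degree $n$ modulo $2$, so that the invariant vector $e_\emptyset=1$ is odd.
Let
\begin{equation}
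\cH=\overline{\rm span}\,\{e_T:\ \emptyset\ne T\in\Delta\},\qquad
\widetilde\cH=\cH\oplus\C e_\emptyset .
\end{equation}
The group acts by $ge_T=\pm e_{gT}$. Nonempty simplices have finite stabilizers,
so the representation $\pi$ on $\cH$ is contained in a multiple of the regular one
and extends to $C^*_r\Gamma$.

By a {\bf symmetry} we mean a selfadjoint unitary. For real
$\zeta\in\ell^2(\Gamma)$, Clifford multiplication $cl(\zeta)$ is the sum of
exterior multiplication by $\zeta$ and its adjoint. It is linear in $\zeta$, it is
an odd symmetry if $\|\zeta\|_2=1$, and $cl(e_y)e_T=\pm e_{T\triangle\{y\}}$.
Following \cite{KS} we put
\begin{equation}
F_\mu e_T=cl(\zeta^\mu_T)\,e_T,\qquad\mu\in P_r,\ T\in\Delta .
\end{equation}

\begin{theorem}\label{module}
Let $p>6\delta\log_2(1+|S|)$.
\begin{itemize}
\item[a)] The operators $F_\mu$ are odd symmetries of $\widetilde\cH$. They depend
norm continuously on $\mu$, and satisfy $gF_\mu g^{-1}=F_{g\mu}$ and
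$F_\mu-F_o\in\ell^p(\widetilde\cH)$.
\item[b)] Let $F$ be the compression of $F_o$ to $\cH$. Then $\cE=(\cH,\pi,F)$ is
a Fredholm module over $C^*_r\Gamma$ which is $p$-summable over $\C\Gamma$.
\end{itemize}
\end{theorem}

\begin{proof}
Sort the basis vectors $e_T$ by the value $\zeta$ of $\zeta^\mu_T$. By Proposition
\ref{field} a) the span of each class is invariant under $cl(\zeta)$. Hence
$F_\mu$ is a direct sum of odd symmetries. Its equivariance follows from that of
$\zeta^\mu_T$.

Put $a_T=\|\zeta^\mu_T-\zeta^\nu_T\|_2$. The column of index $T$ in the matrix of
$F_\mu-F_\nu$ has at most $2N$ nonzero entries, each of modulus at most $a_T$. By
selfadjointness every row has at most $2N$ nonzero entries as well. The Schur test
gives
\[
F_\mu-F_\nu=Q\circ{\rm diag}(a_T),\qquad\|Q\|\le2N .
\]
The first estimate in \eqref{decay} now yields norm continuity. For $\nu=o$ the
second estimate and \eqref{count} yield
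\[
\sum_{T\in\Delta}a_T^p\le
2^NC_\mu^p\sum_{n\ge0}\bigl((1+|S|)\,2^{-p/(6\delta)}\bigr)^n<\infty .
\]
This proves a). For b), note that $F=F^*$, that $F^2-1$ has finite rank, and that
$F-\pi(g)F\pi(g)^{-1}$ is the compression of $F_o-F_g$.
\end{proof}

\section{The reduced $\gamma$-element}

We use equivariant $KK$-theory as developed in \cite{Ka}, and write Kasparov
products from left to right. Let $j$ and $j_r$ be the descent homomorphisms for
full and reduced crossed products. They preserve products and units. Let
$\lambda:C^*\Gamma\to C^*_r\Gamma$ be the quotient map, and let
\[
\iota:KK^\Gamma(A,\C)\overset{\simeq}{\longrightarrow}KK(A\rtimes\Gamma,\C)
\]
be the isomorphism which integrates covariant representations. It satisfies
$\iota(a\otimes b)=j(a)\otimes\iota(b)$. If $A$ is a proper
$\Gamma$-$C^*$-algebra, then $A\rtimes\Gamma=A\rtimes_r\Gamma$, and
$j_r(a)=j(a)\otimes[\lambda]$ for $a\in KK^\Gamma(A,\C)$.

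A class $\eta\in KK^\Gamma(\C,\C)$ defines a constant family
$\eta_Y\in RKK^\Gamma(Y;\C,\C)$ over every proper $\Gamma$-space $Y$. If $A$ is a
$\Gamma$-$C_0(Y)$-algebra, then tensoring $\eta_Y$ with $A$ over $C_0(Y)$ gives
the exterior product $1_A\otimes\eta\in KK^\Gamma(A,A)$.

A {\bf $\gamma$-element} is a class $\gamma\in KK^\Gamma(\C,\C)$ such that
$\gamma_Y=1$ for every proper $Y$, and which factors as
\begin{equation}\label{fact}
\gamma=\beta\otimes\alpha,\qquad
\beta\in KK^\Gamma(\C,A),\quad\alpha\in KK^\Gamma(A,\C),
\end{equation}
with $A$ proper \cite{Ka,Tu}. It is unique, and for hyperbolic groups it exists by
\cite{KS}. The {\bf reduced $\gamma$-element} is defined in \cite[Section 5]{CP}
as
\begin{equation}\label{reduced}
\gamma_r=j_r(\beta)\otimes\iota(\alpha)\in KK(C^*_r\Gamma,\C).
\end{equation}
The argument below works for any factorization \eqref{fact}, so we need not know
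beforehand that \eqref{reduced} is independent of it. We shall show that
$j_r(\gamma)\otimes[\cE]$ equals both $\gamma_r$ and $[\cE]$.

\begin{definition}
Let $(K,G)$ be a cycle for $KK^\Gamma(\C,\C)$. A {\bf trivialization} of $(K,G)$
over $P_s$ is a norm continuous family $(G_\mu)_{\mu\in P_s}$ of odd symmetries of
$K$ such that $gG_\mu g^{-1}=G_{g\mu}$ and $G_\mu-G$ is compact for all $g$ and
$\mu$.
\end{definition}

The next lemma is the version for equivariant families of a familiar fact: a
Fredholm operator of index zero has an invertible compact perturbation.

\begin{lemma}\label{triv}
Let $P=P_s$. A class $\eta\in KK^\Gamma(\C,\C)$ satisfies $\eta_P=0$ if and only
if it is represented by a cycle which has a trivialization over $P$.
\end{lemma}

\begin{proof}
A trivialization is a degenerate cycle for $RKK^\Gamma(P;\C,\C)$, and it is a
locally compact perturbation of the constant family. So it forces $\eta_P=0$.

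Conversely let $\eta_P=0$, and put $L=\ell^2(\Gamma\times\mathbb N)$. Choose a
cycle $(K,G)$ for $\eta$ with $G=G^*$ which has the degenerate cycle
$(L\oplus L,{\rm flip})$ as a summand. The family $\sum_g\mu(g)\,gGg^{-1}$,
$\mu\in P$, is equivariant and norm continuous, and differs from $G$ by compact
operators. Let $V:C_0(P,K_+)\to C_0(P,K_-)$ be its off-diagonal part.

As $P$ is proper, $C_0(P,L)$ absorbs every countably generated equivariant Hilbert
$C_0(P)$-module (the stabilization theorem, see \cite[Section 3.1]{EM}). Hence
$C_0(P,K_\pm)\simeq C_0(P,L)$, and we may regard $V$ as an element of the
$C^*$-algebra $M$ of invariant adjointable operators on $C_0(P,L)$. It is unitary
modulo the ideal $J\subset M$ of locally compact operators, that is, of norm
continuous families of compact operators. Its index in $K_0(J)$ depends only on
$\eta_P$, because a homotopy of cycles over $P$, once averaged and stabilized, has
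an index in $K_0(C([0,1],J))$. (This index is the Green--Julg map; see
\cite[Section 4]{EM}.) So the index is zero.

Since $K_1(M)=0$ by the Eilenberg swindle, the class of $V$ in $K_1(M/J)$ is zero.
For some $n$ the unitary $V\oplus1_n$ over $M/J$ is thus connected to the
identity, and lifts to a unitary $W$ over $M$. Add $n$ further copies of
$(L\oplus L,{\rm flip})$ to $(K,G)$, which replaces $V$ by $V\oplus1_n$. Then
$W:C_0(P,K_+)\to C_0(P,K_-)$ is an invariant unitary and a locally compact
perturbation of $V$. In particular it is a norm continuous family $(W_\mu)$, and
$G_\mu=\left(\begin{smallmatrix}0&W_\mu^*\\W_\mu&0\end{smallmatrix}\right)$
is a trivialization.
\end{proof}

\begin{prop}\label{first}
One has $j_r(\gamma)\otimes[\cE]=\gamma_r$.
\end{prop}

\begin{proof}
Let $\theta\in KK^\Gamma(\C,\C)$ be the class of $(\cH,F)$, so that
$\iota(\theta)=[\lambda]\otimes[\cE]$. As $e_\emptyset$ is odd and invariant,
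$(\widetilde\cH,F_o)$ represents $\theta-1$. Theorem \ref{module} a) provides a
trivialization of this cycle over $P_r$, whence $\theta_{P_r}=1$. Since $P_r$ is
universal, the proper algebra $A$ of \eqref{fact} is a
$\Gamma$-$C_0(P_r)$-algebra. Thus $1_A\otimes\theta=1_A$, and commutativity of the
exterior product gives $\alpha\otimes\theta=\alpha$. It follows that
\[
j_r(\alpha)\otimes[\cE]=j(\alpha)\otimes\iota(\theta)
=\iota(\alpha\otimes\theta)=\iota(\alpha).
\]
Now multiply on the left by $j_r(\beta)$.
\end{proof}

\begin{prop}\label{second}
One has $j_r(\gamma)\otimes[\cE]=[\cE]$.
\end{prop}

\begin{proof}
Put $\eta=\gamma-1$. By Lemma \ref{triv} this class is represented by a cycle
$(K,G)$ with a trivialization $(G_m)$ over $P_R$. The map $m\mapsto G_m$ is
uniformly continuous, because it is equivariant and $P_R$ is cocompact. We show
that $j_r(\eta)\otimes[\cE]=0$.

For $\emptyset\ne T\in\Delta$ let $b_T$ be the uniform probability measure on $T$.
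The pointwise square of $\zeta^x_T$ is a probability measure too, and
$T\cup\Supp\zeta^x_T\in\Delta$. Hence
\begin{equation}
m_t(x,T)=(1-t)\,(\zeta^x_T)^2+t\,b_T\in P_R,\qquad x\in\Gamma,\ 0\le t\le1 .
\end{equation}
Define odd symmetries of $\cH\hot K$ by
\begin{equation}
D^x_t(e_T\hot k)=(-1)^{\deg e_T}\,e_T\hot G_{m_t(x,T)}k .
\end{equation}
They depend norm continuously on $t$. The diagonal representation of $\Gamma$ on
$\cH\hot K$ extends to $C^*_r\Gamma$ by Fell absorption, and
$gD^o_tg^{-1}=D^g_t$. The operator $D^g_t-D^o_t$ is a direct sum over $T$ of
compact operators on $K$. Their norms tend to zero as $\ell(T)\to\infty$, by
\eqref{decay} and uniform continuity, so $D^g_t-D^o_t$ is compact. Thus
$(\cH\hot K,D^o_t)$ is an operator homotopy of Fredholm modules over
$C^*_r\Gamma$. It ends at a degenerate module, because $m_1(x,T)$ does not depend
on $x$.

It remains to see that $(\cH\hot K,D^o_0)$ represents $j_r(\eta)\otimes[\cE]$. Let
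$c:C^*_r\Gamma\to C^*_r\Gamma\otimes_{\min}C^*\Gamma$ send $g$ to $g\otimes g$. By
the definition of descent, $j_r(\eta)=c^*(1_{C^*_r\Gamma}\otimes\iota(\eta))$.
Commutativity of the exterior product therefore gives
\[
j_r(\eta)\otimes[\cE]
=c^*\bigl([\cE]\otimes1_{C^*\Gamma}\bigr)\otimes_{C^*\Gamma}\iota(\eta).
\]
The product on the right lives on
$(\cH\otimes C^*\Gamma)\hot_{C^*\Gamma}K=\cH\hot K$, with the diagonal action. By
the criterion of Connes and Skandalis \cite[18.4]{Bl}, it is represented by any
Fredholm module on this space whose operator is a $G$-connection and anticommutes
with $F\hot1$. The operator $D^o_0$ is a $G$-connection, since $G_mb-bG$ is
compact for all $m\in P_R$ and $b\in C^*\Gamma$. It anticommutes with $F\hot1$ by
Proposition \ref{field} a): the vector $Fe_T$ is a combination of vectors $e_{T'}$
of the opposite degree with $m_0(o,T')=m_0(o,T)$.
\end{proof}

Theorem \ref{module} and the last two propositions give the main result. Its final
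assertion holds because $6/\log2<20$.

\begin{theorem}
For every $\delta$-hyperbolic group $(\Gamma,S)$, the Fredholm module $\cE$
represents $\gamma_r\in KK(C^*_r\Gamma,\C)$ and is $p$-summable over $\C\Gamma$
for all
\[
p>6\delta\cdot\log_2(1+|S|).
\]
In particular it is $p$-summable for all
$p>20\delta\cdot\log(1+|S|)\cdot(1+|S|)^{2\delta}$.
\end{theorem}

\end{document}
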